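# Covering beyond the star-free closure: iterated Mal'cev products and two-sided complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place and Zeitoun proved that covering is decidable for the star-free closure $SF(\mathcal C)$ when $\mathcal C$ is finite, or is a class of group languages with decidable separation. We extend this to every level of a family of hierarchies built above $SF(\mathcal C)$ by Mal'cev products. In particular, pointlike sets are computable at every level of the two-sided group complexity hierarchy, so the two-sided complexity of a finite semigroup is computable. We also show that star-free closure does not preserve decidability of covering in general.

## 1. Introduction

### Definitions

A *prevariety* is a quotient-closed Boolean algebra of regular languages over a finite alphabet $\Sigma$. Its star-free closure $SF(\mathcal C)$ is obtained by adding the singletons $\{a\}$ and closing under Boolean operations and concatenation.

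The *$\mathcal C$-covering problem* takes regular languages $L_0,\dots,L_r$. It asks whether $L_0$ is covered by finitely many languages of $\mathcal C$, each disjoint from some $L_j$ with $j\ge1$. The case $r=1$ is *separation*.

All congruences below have finite index. An element $s$ of a finite semigroup is *aperiodic* if $s^{\omega+1}=s^\omega$. A word is aperiodic for a morphism or congruence if its image is.

Let $\mathbf U$ be a pseudovariety of finite semigroups. A congruence $\approx$ on a free semigroup is a *$\mathbf U$-extension* of $\sim$ if it refines $\sim$, and $Y/{\approx}\in\mathbf U$ for every $\sim$-class $Y$ closed under concatenation.

A *$\mathcal C$-congruence* is a congruence on $\Sigma^+$ whose classes have the form $L\setminus\{\varepsilon\}$ with $L\in\mathcal C$. The prevariety $\mathbf U ⓜ\mathcal C$ consists of the languages $L$ such that $L\setminus\{\varepsilon\}$ is a union of classes of a $\mathbf U$-extension of a $\mathcal C$-congruence. If $\mathcal C$ corresponds to a pseudovariety $\mathbf V$, this class corresponds to the usual Mal'cev product $\mathbf U ⓜ\mathbf V$.

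Call $\mathbf U$ *locally defined* if $S\in\mathbf U$ whenever $eSe\in\mathbf U$ for all idempotents $e\in S$. For a pseudovariety of groups $\mathbf H$, the following are examples:

- $\mathbf A$, the aperiodic semigroups;
- $\mathbf{LH}$, the semigroups in which every $eSe$ is a group in $\mathbf H$;
- $\overline{\mathbf H}$, the semigroups whose subgroups lie in $\mathbf H$.

Given a morphism $\beta$ from a finitely generated free semigroup to a finite semigroup $S$, a set $P\subseteq S$ is *$\mathbf U$-pointlike* if every congruence with quotient in $\mathbf U$ has a class $K$ with $P\subseteq\beta(K)$. Computing pointlikes is equivalent to deciding covering over all finite alphabets [1]. Pointlikes are computable for the pseudovariety $\mathbf G$ of all finite groups [2], for $p$-groups [13], and for abelian groups [3].

### Previous results

Henckell [6] computed the $\mathbf A$-pointlikes, which decides covering for star-free languages. Place and Zeitoun [10] decided covering for $SF(\mathcal C)=\mathbf A ⓜ\mathcal C$ when $\mathcal C$ is finite or is a group prevariety with decidable separation. Their later version [11] has the same hypotheses for covering.

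Van Gool and Steinberg [5] computed the $\overline{\mathbf H}$-pointlikes for every $\mathbf H$ with decidable membership. Steinberg's delay theorem [14] gives the $\mathbf{LG}$-pointlikes. Further transfer results are surveyed in [7].

The *two-sided complexity* hierarchy [12, Chapter 5] is
$$\mathbf K_0=\mathbf A,\qquad \mathbf K_{n+1}=\mathbf A ⓜ(\mathbf{LG} ⓜ\mathbf K_n).$$
The two-sided complexity of $S$ is the least $n$ with $S\in\mathbf K_n$. I know of no previous algorithm for this number, or for $\mathbf K_n$-pointlikes with $n\ge1$. The decidability theorem of Margolis, Rhodes and Schilling [9] concerns membership in a different hierarchy, that of one-sided complexity, which is not treated here.

### New results

A sequence $(\mathbf U_1,\dots,\mathbf U_k)$, $k\ge0$, is *admissible* if the following hold. Here $\mathbf H$ denotes a pseudovariety of groups with computable pointlikes, which may vary with the position.

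- For $i<k$, either $\mathbf U_i=\mathbf A$, or $\mathbf U_i=\mathbf{LH}$ and $\mathbf U_{i+1}=\mathbf A$.
- The last term is $\mathbf A$, or $\mathbf{LH}$, or any locally defined pseudovariety with computable pointlikes.

**Theorem A.** *Let $\mathcal C$ be generated by a finite prevariety together with a group prevariety with decidable separation. For every admissible sequence, covering is decidable for*
$$\mathbf U_k ⓜ\bigl(\cdots ⓜ(\mathbf U_1 ⓜ SF(\mathcal C))\cdots\bigr).$$
*The algorithm is uniform in the sequence, given the assumed pointlike algorithms.*

The case $k=0$ contains both main theorems of [10]. With [5], the case $k=1$ covers $\overline{\mathbf H} ⓜ SF(\mathcal C)$ for every decidable $\mathbf H$. The theorem also allows any number of alternations between concatenation closure and Mal'cev products with local $p$-groups. For varieties, the latter are the closures under products with counter of [15].

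**Corollary B.** *The $\mathbf K_n$-pointlikes are computable, uniformly in $n$. The two-sided complexity of a finite semigroup is computable.*

The hypothesis on $\mathcal C$ cannot be replaced by decidability of covering, even for $k=0$.

**Theorem C.** *There is a prevariety $\mathcal C$ over two letters such that $\mathcal C$-covering is decidable and $SF(\mathcal C)$-separation is undecidable.*

The proof of Theorem A treats all levels of an iterated product at once, using nested sets called *profiles*. It computes optimal profiles by removing the innermost levels first.

Several ingredients adapt known ideas. The operation $\sharp$ generalizes Henckell's $X^{\omega+*}$. Sections 3 and 4 adapt the merge decomposition of [4] and the induction used there, which goes back to Krohn–Rhodes, Wilke, and Place–Zeitoun. Section 5 adapts the fixpoint of [10]. Section 6 is a delay theorem in the spirit of [14], proved with Krieger's markers [8].

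## 2. Towers and profiles

We use three facts about extensions.

**(E1)** Every congruence is a $\mathbf U$-extension of itself. Extensions are preserved by preimages under morphisms. If $\approx,\approx'$ are $\mathbf U$-extensions of $\sim,\sim'$, then ${\approx}\cap{\approx'}$ is a $\mathbf U$-extension of ${\sim}\cap{\sim'}$.

This follows from closure of $\mathbf U$ under subsemigroups and finite products.

**(E2)** A refinement $\approx$ of $\sim$ is an $\mathbf A$-extension if and only if every $\sim$-aperiodic word is $\approx$-aperiodic.

"If" is clear. For "only if", let $s$ be the $\approx$-class of a $\sim$-aperiodic word. The group generated by $s^{\omega+1}$ lies over an idempotent, so it is trivial.

**(E3)** $SF(\mathcal C)=\mathbf A ⓜ\mathcal C$ for every prevariety $\mathcal C$.

This restates the characterization in [10]. Let $\alpha$ be the syntactic morphism of $L$. Call $s$ a *stutter* if every finite $\mathcal C$-cover of $\alpha^{-1}(s)$ has a member $K$ with $K\cap KK\neq\emptyset$. The characterization says that $L\in SF(\mathcal C)$ if and only if all stutters are aperiodic.

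If they are, choose a witnessing cover for each non-stutter, and a $\mathcal C$-congruence $\sim$ saturating the members of these covers on $\Sigma^+$. Then $u\sim uu$ forces $\alpha(u)$ to be a stutter, so ${\sim}\cap\ker\alpha$ is an $\mathbf A$-extension of $\sim$.

Conversely, suppose an $\mathbf A$-extension of a $\mathcal C$-congruence $\sim$ saturates $L\setminus\{\varepsilon\}$. Take a finite subprevariety of $\mathcal C$ defining the $\sim$-classes, and cover $\alpha^{-1}(s)$ by the atoms that meet it. This shows that every stutter is $\alpha(u)$ with $u=\varepsilon$ or $u\sim uu$, and is therefore aperiodic.

### Profiles

Fix a finite semigroup $M$ and a *shape* $(\mathbf U_1,\dots,\mathbf U_k)$, meaning a sequence of locally defined pseudovarieties.

A *graded set* is a possibly infinite set $B$ with a map $\alpha:B\to M$ and equivalences $E_0\supseteq\dots\supseteq E_k$ of finite index. A *graded map* preserves $\alpha$ and each $E_i$. A product of graded sets is graded componentwise, with $\alpha(b,b')=\alpha(b)\alpha(b')$.

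Let $R_0=M$, ordered by equality. Let $R_{j+1}$ consist of the nonempty downsets of $R_j$, ordered by inclusion, with product
$$XY={\downarrow}\{xy:x\in X,\ y\in Y\}.$$
These are finite ordered semigroups. For $b\in B$ put
$$\mathrm{pr}_{k+1}(b)=\alpha(b),\qquad \mathrm{pr}_i(b)={\downarrow}\{\mathrm{pr}_{i+1}(b'):b'\,E_i\,b\}\in R_{k+1-i}.$$
The *profile* of $b$ is $\mathrm{pr}(b)=\mathrm{pr}_0(b)$. It belongs to $R:=R_{k+1}$ and depends only on the $E_0$-class of $b$.

**Lemma 1.**

1. *$\mathrm{pr}(b)\le\mathrm{pr}(b')$ if and only if there is a graded map from the $E_0$-class of $b$ to that of $b'$.*
2. *In a product, $\mathrm{pr}(b,b')=\mathrm{pr}(b)\mathrm{pr}(b')$.*
3. *Every $X\in R$ is the profile of a finite graded set $B_X$ with one $E_0$-class.*

*Proof.* Part 2 and the "if" direction of part 1 follow by descending induction on $i$.

If $\mathrm{pr}(b)\le\mathrm{pr}(b')$, assign to each $E_1$-class within the first class an $E_1$-class within the second whose $\mathrm{pr}_1$ is at least as large. Repeat inside each pair, down to individual elements. The result is a graded map.

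For part 3, take the chains $(x_k,\dots,x_0)$ with $X\ni x_k\ni\dots\ni x_0$. Give such a chain the value $x_0$, and let $E_i$ be agreement in the first $i$ entries. ∎

### Towers

A *tower* over $B$ is a chain of congruences ${\sim_0}\supseteq\dots\supseteq{\sim_k}$ on $B^+$ such that:

- $E_i$-equivalent letters are $\sim_i$-equivalent;
- $\sim_i$ is a $\mathbf U_i$-extension of $\sim_{i-1}$ for $i\ge1$.

With $\alpha$ extended multiplicatively, a tower makes $B^+$ a graded set. The inclusion $B\to B^+$ and concatenation are graded maps. In particular,
$$\mathrm{pr}(u)\mathrm{pr}(v)\le\mathrm{pr}(uv).\tag{1}$$

The following constructions give towers.

- *Intersection* of two towers, level by level. This can only lower profiles.
- *Pullback* along a graded map $h:B'\to B^+$, extended to a morphism. Here $\mathrm{pr}(w)\le\mathrm{pr}(h(w))$.
- *Extension by zero* of a tower over a union of $E_0$-classes of $B$. All words containing another letter form one new class at every level.
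- The *bounded tower* $\mathcal N_m$. Words of length at most $m$ are compared letter by letter using $E_i$, and all longer words are equivalent.

Consider the towers over $B_X$ in which $\sim_0$ has a single class. Since they are closed under intersection and $R$ is finite, this class has a least possible profile. Call it $F(X)$. By (1), $X^j\le F(X)$ for all $j\ge1$. Define
$$X^\sharp=X^\omega F(X)X^\omega.$$
For $k=0$, $F(X)$ is simply the subsemigroup of $M$ generated by $X$.

## 3. Cutting words

A *cut rule* consists of a morphism $\theta$ from $B^*$ onto a finite monoid $\Theta$, constant on $E_0$-classes of letters, and a set $\Gamma\subseteq\Theta^2$.

In the *context* $(p,q)\in\Theta^2$, a word $w$ is cut at every factorization $w=xy$ into nonempty words with $(p\theta(x),\theta(y)q)\in\Gamma$. The default context is $(1,1)$. The cuts divide $w$ into *pieces* $u_1,\dots,u_n$. Its *middle* $\mu(w)=(u_2,\dots,u_{n-1})$ is a possibly empty word over the alphabet $B^+$.

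Let $(\sim_i)$ be a tower over $B$, and $(\equiv_i)$ a tower over the resulting graded set $B^+$. The *$i$-signature* of $w$ in a context records:

- $\min(n,3)$;
- the $\sim_i$-classes of $u_1$ and $u_n$;
- the $\equiv_i$-class of $\mu(w)$, if $n\ge3$.

Write $w\approx_iw'$ if $\theta(w)=\theta(w')$ and their $i$-signatures agree in every context.

Suppose $p\theta(w)=p$ and $\theta(w)q=q$. In this context the cuts of $w^n$ are $|w|$-periodic. If there are any, then for $n\ge2$ the first and last pieces are fixed, and $\mu(w^{n+1})=\mu(w^n)y$. Here $y$ is a fixed sequence of pieces whose concatenation is a conjugate of $w$. Call every such $y$ a *cycle* of $w$.

**Lemma 2.**

1. *$(\approx_i)$ is a tower over $B$.*
2. *In this tower, $\mathrm{pr}(w)\le\mathrm{pr}(u_1)\,\mathrm{pr}(\mu(w))\,\mathrm{pr}(u_n)$. The right side uses the default context and the two given towers, with absent factors omitted when $n\le2$.*
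3. *If $w$ is aperiodic for $\theta$ and $\sim_0$, and all its cycles are aperiodic for $\equiv_0$, then $w$ is aperiodic for $\approx_0$.*

*Proof.* The signature of $ww'$ in $(p,q)$ is determined by that of $w$ in $(p,\theta(w')q)$, that of $w'$ in $(p\theta(w),q)$, and whether $(p\theta(w),\theta(w')q)\in\Gamma$. Thus the $\approx_i$ form a chain of congruences. They have finite index and respect $E_i$ on letters.

Let $Y$ be a $\approx_{i-1}$-class closed under concatenation, and let $e\in Y$ be idempotent modulo $\approx_i$. Put $Z=eYe$. Since $\mathbf U_i$ is locally defined, it suffices to prove $Z/{\approx_i}\in\mathbf U_i$.

On $Y$, the morphism $\theta$ has a constant idempotent value $t$. For $w\in Z$ we have $w\approx_iewe$, so its signature in $(p,q)$ is determined by its signature in $(pt,tq)$. We may therefore restrict to contexts with $pt=p$ and $tq=q$. For each such context we find a morphism from $Z$ onto a member of $\mathbf U_i$ that determines the $i$-signature. Then $Z/{\approx_i}$ divides the product of these members.

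All words of $Y$ have the same value of $\min(n,3)$ in the chosen context. If this value is $1$, then $Y$ lies in an idempotent $\sim_{i-1}$-class, and $Z\to Z/{\sim_i}$ works.

Otherwise the value is $3$, since $Y$ is closed under concatenation. All words of $Z$ have the same first piece $x$ and last piece $y$ as $e$. Let $j$ be the sequence $(y,x)$ if $(p,q)\in\Gamma$, and the one-term sequence $(yx)$ otherwise. Then $\mu(ww')=\mu(w)j\mu(w')$, so
$$f(w)=[\mu(w)j]_{\equiv_i}$$
is a morphism on $Z$. Modulo $\equiv_{i-1}$ it is constant, with a necessarily idempotent value. Hence $f(Z)\in\mathbf U_i$. It determines the signature because
$$f(w)[\mu(e)]_{\equiv_i}=[\mu(we)]_{\equiv_i}=[\mu(w)]_{\equiv_i}.$$
This proves part 1.

On a $\approx_0$-class, the map sending a word to its first piece, middle and last piece is graded. Lemma 1 gives part 2.

For part 3, choose $m$ with $t=\theta(w^m)=\theta(w^{m+1})$. For $n\ge m$, the signature of $w^mw^nw^m$ in $(p,q)$ is determined by that of $w^n$ in $(pt,tq)$. The hypotheses make the latter $0$-signature eventually constant. ∎

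## 4. The saturation theorem

Let $\eta:B^+\to N$ be a morphism to a finite semigroup, constant on $E_0$-classes of letters. An *$\eta$-tower* is a tower in which $\sim_0$ is an $\mathbf A$-extension of $\ker\eta$.

If every $\eta$-aperiodic word is aperiodic at level $0$ of a tower, intersecting all levels with $\ker\eta$ gives an $\eta$-tower. We do this without further mention.

Order $N\times R$ by equality on $N$ and inclusion on $R$. The *type* of a letter or word $w$ is $(\eta(w),\mathrm{pr}(w))$. Types of letters are computed in $B$, and types of words in the tower under discussion.

For $c=(n,X)$ with $n$ aperiodic, put $c^\sharp=(n^\omega,X^\sharp)$. Then
$$c^\sharp=c^\omega c^\sharp=c^\sharp c^\omega,\qquad c^\omega\le c^\sharp,\qquad c^{\omega+1}\le c^\sharp.\tag{2}$$
Let $\mathrm{Sat}(D)$ be the closure of $D\subseteq N\times R$ under products and this partial operation.

**Theorem 3.** *Let $D$ be the set of types of letters.*

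1. *In every $\eta$-tower, each element of $\mathrm{Sat}(D)$ is below the type of some word.*
2. *In some $\eta$-tower, the type of each word is below an element of $\mathrm{Sat}(D)$.*

### Proof of part 1

The property holds for letters and is preserved by products, by (1). Suppose $(n,X)$ is below the type of $w$, with $n$ aperiodic. By (E2), $w$ is $\sim_0$-aperiodic.

Lemma 1 gives a graded map $h$ from $B_X$ to the $\sim_0$-class of $w$. Pull the tower back along $h$. Its level-$0$ quotient is cyclic and aperiodic, so its only idempotent is a zero.

If $k\ge1$, let $S$ be the level-$1$ quotient. Each $eSe$, with $e$ idempotent, lies over that zero. Thus $eSe\in\mathbf U_1$, and hence $S\in\mathbf U_1$. For any $k$, we may therefore replace level $0$ by the universal congruence and still have a tower. Its profile is at least $F(X)$.

Consequently, every $x\in F(X)$ satisfies
$$x\le\mathrm{pr}_1(u)\le\mathrm{pr}_1(h(u))$$
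for some $u\in B_X^+$. As $h(u)\sim_0w^{|u|}$, we obtain $F(X)\subseteq\bigcup_{j\ge1}\mathrm{pr}(w^j)$.

Choose $m$ with $X^m=X^\omega$ and $w^m\sim_0w^{m+1}$. By (1), $X^m\mathrm{pr}(w^j)X^m\le\mathrm{pr}(w^m)$ for all $j$. So $(n,X)^\sharp$ is below the type of $w^m$. ∎

### Proof of part 2

We prove the statement for every $D\subseteq N\times R$ and every $(B,\eta)$ whose letter types are *below* elements of $D$. Put $T=\mathrm{Sat}(D)$. Its projection $N_D$ to $N$ is the subsemigroup generated by the projection of $D$. We use lexicographic induction on $(|N_D|,|T|,|D|)$.

For $L\subseteq B^+$, write $L\sqsubseteq D'$ if some $\eta$-tower gives every word of $L$ a type below an element of $D'$. The tower $\mathcal N_1$ shows $B\sqsubseteq D$. We must prove $B^+\sqsubseteq T$. By intersection of towers, the languages with a given bound are closed under finite unions.

In every cut rule below, $\eta$-aperiodic words are $\theta$-aperiodic. Extend $\eta$ to sequences of pieces by concatenation. Conjugates of $\eta$-aperiodic words are $\eta$-aperiodic, since $(vu)^{n+1}=v(uv)^nu$. Thus Lemma 2 turns two $\eta$-towers into an $\eta$-tower. This gives two rules.

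**(P)** Suppose every word of $L$ is cut into exactly two pieces, the first in $L_1\sqsubseteq D_1$ and the second in $L_2\sqsubseteq D_2$. Then $L\sqsubseteq D_1D_2$.

**(I)** Suppose the induction hypothesis applies to $D'\subseteq T$. Suppose every word of $L$ has its first and last pieces in $L_1\sqsubseteq T$, and its other pieces in $L_2\sqsubseteq D'$. Then $L\sqsubseteq T$.

For both rules, choose $(\sim_i)$ witnessing the two bounds. For (P), any $\eta$-tower $(\equiv_i)$ will do. For (I), apply the induction hypothesis to the graded alphabet of words whose type is below an element of $D'$, and extend by zero to obtain $(\equiv_i)$. Lemma 2(2) gives the conclusions.

**Case 1: there is a morphism $\kappa$ from $N_D$ onto a nontrivial group $G$.**

Put $\theta=\kappa\eta$ and $D'=\{(n,X)\in T:\kappa(n)=1\}$. The first induction parameter is smaller for $D'$.

Let $W_j$ consist of the words whose nonempty proper prefixes take at most $j$ values under $\theta$. Then $W_0=B\sqsubseteq T$.

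Assume $W_j\sqsubseteq T$ and fix $g\in G$. Consider the words of $W_{j+1}$ in which such a prefix has value $g$, and cut after every prefix of value $g$. All pieces belong to $W_j$. The middle pieces belong to $W_j\cap\theta^{-1}(1)\sqsubseteq D'$. Rule (I) and a union over $g$ give $W_{j+1}\sqsubseteq T$. Finally, $W_{|G|}=B^+$.

From now on, $N_D$ has no nontrivial group quotient.

**Case 2: $D=\{c\}$, with $c=(n,X)$.**

The cyclic semigroup $N_D$ has no nontrivial group quotient, so $n$ is aperiodic. Applying Lemma 1 to each $E_0$-class gives a graded map $B\to B_X$. Pulling back a tower that attains $F(X)$ yields
$$B^+\sqsubseteq\{(n^j,F(X)):j\ge1\}.$$
Choose $m$ with $c^m$ idempotent. Apply (P) repeatedly, cutting off the first or last letter. These rules only count length up to a threshold. We get $B^j\sqsubseteq\{c^j\}$ for $1\le j\le2m$, and $B^mB^+B^m\sqsubseteq\{c^\sharp\}$. These languages cover $B^+$.

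**Case 3: $|D|\ge2$, and $cT=T=Tc$ for all $c\in D$.**

The subsemigroup generated by $D$ is finite and cancellative, so it is a group. Its image $N_D$ must be trivial.

By (2), each $c^\sharp$ is above both $c$ and the identity of this group. Hence $y=\prod_{c\in D}c^\sharp\in T$, with the factors in any order, is above every element of $D$. Apply the induction hypothesis to $\{y\}$.

**Case 4: $|D|\ge2$, and $cT\ne T$ or $Tc\ne T$ for some $c\in D$.**

By symmetry assume $cT\ne T$. By (2), $cT$ is closed under $\sharp$ as well as products, so the induction hypothesis applies to it.

Let $B_1$ consist of the letters of type at most $c$, and put $B_2=B\setminus B_1$. Induction and extension by zero give
$$B_1^+\sqsubseteq\mathrm{Sat}(\{c\})\subseteq\{c\}\cup cT,\qquad B_2^+\sqsubseteq\mathrm{Sat}(D\setminus\{c\})\subseteq T.$$
Let $\theta$ record which of $B_1,B_2$ contain the first and last letters of a word. Rule (P) gives $B_1^+B_2^+\sqsubseteq cT$.

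Now cut wherever a $B_2$-letter is followed by a $B_1$-letter. Every piece lies in $B_1^+\cup B_2^+\cup B_1^+B_2^+$, and every middle piece lies in $B_1^+B_2^+$. Rule (I) gives $B^+\sqsubseteq T$. ∎

## 5. Saturation over groups

Let $\Sigma$ be a finite alphabet. Let $Q$ be a finite semigroup with a partial operation $\sharp$ satisfying $q^\omega q^\sharp=q^\sharp$, and let $D\subseteq\Sigma\times Q$.

Fix $d\ge0$. Let $\Delta(w)\in(\Sigma^{d+1})^*$ list the factors of $w$ of length $d+1$, in order. For a morphism $\gamma$ from $(\Sigma^{d+1})^*$ to a finite group $G$, define a quotient morphism $\eta_\gamma:\Sigma^+\to N_\gamma$. It identifies two distinct words exactly when both have length at least $d$, and they have the same prefix of length $d$, the same suffix of length $d$, and the same value of $\gamma\Delta$. For $d=0$, this is just $\gamma$.

If $G\in\mathbf H$, then $N_\gamma\in\mathbf{LH}$. Indeed, the image of the words with prefix $u\in\Sigma^d$ and suffix $v\in\Sigma^d$ embeds in $G$ via $w\mapsto\gamma\Delta(w)\,\gamma\Delta(vu)$. Every $eN_\gamma e$ lies in such an image.

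Let $S_\gamma\subseteq N_\gamma\times Q$ be the least subsemigroup that contains $(\eta_\gamma(a),q)$ for $(a,q)\in D$, and is closed under $(n,q)\mapsto(n^\omega,q^\sharp)$ whenever $n$ is aperiodic and $q^\sharp$ is defined. Its *fibres* are the sets $\{q:(n,q)\in S_\gamma\}$.

Let $\gamma$ range over a nonempty family in which any two morphisms have a common refinement. "For fine $\gamma$" means for all refinements in the family of some fixed member. Languages $L_1,\dots,L_r$ *meet* if $\bigcap_j\gamma(L_j)\ne\emptyset$ for every $\gamma$.

**Lemma 4.**

1. *For fine $\gamma$, the projection of $S_\gamma$ to $Q$ is constant. It is computable if one can decide whether $\{\varepsilon\}$ and a regular language meet.*
2. *For fine $\gamma$, the family of subsets of fibres is constant. It is computable if one can decide whether finitely many regular languages meet.*

*Proof.* Call $w\in\Sigma^+$ a *$\gamma$-loop at $v\in\Sigma^d$* if $vw$ ends in $v$ and $\gamma\Delta(vw)=1$. If $x$ ends in $v$, then $\Delta(xw)=\Delta(x)\Delta(vw)$. Therefore:

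- $w$ is $\eta_\gamma$-aperiodic if and only if it is a $\gamma$-loop at the length-$d$ suffix of $w^d$;
- powers of loops at $v$ are loops at $v$;
- inserting a loop at $v$ after an occurrence of $v$ does not change $\eta_\gamma$.

For $J\subseteq\Sigma^d\times Q$, form a *$J$-value* of $w\in\Sigma^+$ as follows. Replace each letter $a$ by some $q$ with $(a,q)\in D$. After any prefix ending in $v$, insert any number of elements $q$ with $(v,q)\in J$. Then multiply. The words having a given $J$-value form an effectively regular language.

Put $J_0=\emptyset$. Let $J_{i+1}$ consist of the pairs $(v,q^\sharp)$ such that, for every $\gamma$, some $\gamma$-loop at $v$ has $J_i$-value $q$. This condition says that $\{\varepsilon\}$ meets the regular language
$$\{\Delta(vw):vw\text{ ends in }v,\ w\text{ has }J_i\text{-value }q\}.$$
The sets $J_i$ increase to a limit $J$, computable under either hypothesis. Put
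$$P_\gamma=\{(\eta_\gamma(w),q):q\text{ is a }J\text{-value of }w\}.$$
We show $P_\gamma=S_\gamma$ for fine $\gamma$.

First, $J_i$-values give elements of $S_\gamma$, by induction on $i$. This is clear for $i=0$. For $(v,q^\sharp)\in J_{i+1}$, take a $\gamma$-loop witnessing the definition. By induction, a suitable power $y$ of it satisfies $(\eta_\gamma(y),q^\sharp)\in S_\gamma$. Inserting these loops realizes every $J_{i+1}$-value without changing $\eta_\gamma$. Thus $P_\gamma\subseteq S_\gamma$.

Conversely, there are finitely many pairs $(v,q)$. So for fine $\gamma$, the existence of a $\gamma$-loop at $v$ with $J$-value $q$ implies the same for every member of the family.

The set $P_\gamma$ contains the generators and is closed under products. Suppose $w$ is $\eta_\gamma$-aperiodic and has $J$-value $q$, with $q^\sharp$ defined. Then $(v,q^\sharp)\in J$, where $v$ is the length-$d$ suffix of $w^d$. Choose $m\ge d$ with $\eta_\gamma(w)^m$ and $q^m$ idempotent. The word $w^m$ has $J$-value $q^mq^\sharp=q^\sharp$. Hence $S_\gamma\subseteq P_\gamma$.

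Part 1 follows. For part 2, a set $P$ lies in a fibre of $P_\gamma$ exactly in the following situations:

- it consists of $J$-values of one word shorter than $d$; or
- for some $u,v\in\Sigma^d$, the regular languages
$$\{\Delta(w):w\text{ has prefix }u,\text{ suffix }v,\text{ and }J\text{-value }q\},\qquad q\in P,$$
have intersecting $\gamma$-images.

There are finitely many triples $(P,u,v)$. So for fine $\gamma$, the second condition says that these languages meet. ∎

## 6. A delay theorem for towers

We next bound the window length $d$ needed for an $\mathbf{LH}$-level.

**Lemma 5.** *Suppose $k\ge1$ and $\mathbf U_1=\mathbf A$. Let $B$ be finite and $\Sigma=B/E_0$. One can compute $d$ with the following property. For every tower $\mathcal T$ over $B$ with level-$0$ quotient in $\mathbf{LH}$, there are a morphism $\gamma:(\Sigma^{d+1})^*\to G\in\mathbf H$ and a tower with level $0$ equal to $\ker\eta_\gamma$, each of whose profiles is below a profile of $\mathcal T$.*

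*Proof.* Maps defined on $\Sigma^+$ are applied to $B^+$ through the projection. Let $\eta:\Sigma^+\to N$ be the level-$0$ quotient of $\mathcal T$. Let $\beta:\Sigma^+\to R$ be the morphism sending each letter to its profile. Put $\ell=|R|+1$ and $\Lambda=\ell^2+1$.

**Step 1: a local cut rule.** The positions of $w\in\Sigma^+$ are the boundaries $0,\dots,|w|$. The *window* at a position is the factor of length $2\ell$ centred there, if it exists. Call it *periodic* if it has a period at most $\ell$.

Process the nonperiodic words of length $2\ell$ in a fixed order. For each, mark all positions with that window that are more than $\ell$ away from every earlier mark. Finally, mark $0$.

Equal nonperiodic windows are more than $\ell$ apart, so marks are at least $\ell$ apart. Every position with a nonperiodic window is within distance $\ell$ of a mark.

A *gap* runs from a mark to the next mark or to the end of the word. A gap longer than $\Lambda$, with its first and last letters deleted, is covered by consecutive periodic windows. Neighbouring windows overlap in $2\ell-1$ letters. By the Fine–Wilf theorem they have the same least period, which is therefore a period of this whole factor.

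Make each gap of length at most $\Lambda$ one piece. Cut each longer gap into an initial piece of length $\Lambda$, followed by single letters.

The marking has a bounded number of local stages. Hence there is a computable $r\ge1$ such that a cut is determined by the $r$ letters on either side, or all of them if there are fewer. This is a cut rule, with $\theta$ recording prefixes and suffixes of length at most $r$. It does not depend on $\mathcal T$. Set
$$d=2r+3\Lambda.$$

**Step 2: stretching the pieces.** Choose a multiple $\nu$ of $\ell!$ with $\nu>|N|$. For $u\in\Sigma^+$ of length at most $\Lambda$, define $\bar h(u)$ as follows.

- If $|u|<\ell$, put $\bar h(u)=u$.
- Suppose $|u|=\Lambda$, and $u$ without its first letter has least period $p\le\ell$. Then $u$ ends in $z^\ell$ with $|z|=p$. Put $\bar h(u)=uz^\nu$.
- Otherwise write $u=xyz$ with $x,y$ nonempty and $\beta(x)=\beta(xy)$. Put $\bar h(u)=xy^\nu z$.

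In every case $\beta(\bar h(u))=\beta(u)$. If $|u|\ge\ell$, then $|\bar h(u)|\ge\nu$.

The words of $B^+$ above $u$, graded letter by letter, have profile $\beta(u)$. By Lemma 1, $\bar h$ therefore lifts to a graded map $h$ from the words of length at most $\Lambda$, graded by $\mathcal N_\Lambda$, to $B^+$, graded by $\mathcal T$.

For $w\in B^+$ with pieces $u_1,\dots,u_n$, put $\widetilde w=h(u_1)\cdots h(u_n)$. Then $\alpha(\widetilde w)=\alpha(w)$.

**Step 3: some $\eta_\gamma(w)$ determines $\eta(\widetilde w)$.** We work in $\Sigma^+$. Words shorter than $d$ are determined by every $\eta_\gamma$, so assume $|w|\ge d$.

Let $o(w)$ be the product of the $\bar h(u)$ over the pieces $u$ ending at or before position $|w|-r$. These pieces do not change when $w$ is extended to the right. The last $d$ letters determine all cuts from position $|w|-r-3\Lambda$ onward. Hence
$$o(wa)=o(w)x,\qquad \widetilde w=o(w)x',\tag{3}$$
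where $x$ depends only on the last $d+1$ letters of $wa$, and $x'$ only on the last $d$ letters of $w$.

The first piece has length at least $\ell$, so $|o(w)|\ge\nu$. We claim that the last $\nu$ letters of $o(w)$ depend only on the last $d$ letters of $w$. Consider the last $2\ell+1$ pieces contributing to $o(w)$, or all of them if there are fewer.

- If one has length at least $\ell$, take the last such piece. It and the subsequent single letters lie in the region where the cuts are known. Its image has length at least $\nu$, which proves the claim.
- Otherwise they are single letters of one long gap, and the first $2\ell$ form one of its periodic windows. The initial piece of that gap was stretched by $\nu$ periods. So the last $\nu$ letters of $o(w)$ are obtained by extending this window periodically to the left and appending the final letter.

In $N\in\mathbf{LH}$, all idempotents lie in the minimal ideal. So do all products of more than $|N|$ elements, since an idempotent can be inserted into such a product. Write the minimal ideal as a Rees matrix semigroup over $G\in\mathbf H$, and write $\eta(o(w))=(i,g,\lambda)$. By the claim, $\lambda$ depends only on the last $d$ letters of $w$.

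Right multiplication by $s\in N^1$ preserves $i$, and multiplies $g$ on the right by an element depending only on $\lambda$ and $s$. By (3), passing from $w$ to $wa$ thus multiplies $g$ by an element depending only on the last $d+1$ letters. Define $\gamma$ by these elements. Then $\eta_\gamma(w)$ determines $\eta(o(w))$, and hence $\eta(\widetilde w)$.

**Step 4: the new tower.** Apply Lemma 2 to the rule of Step 1. Take $(\sim_i)=\mathcal N_\Lambda$, and let $(\equiv_i)$ be the pullback of $\mathcal T$ along $h$, extended by zero. We obtain a tower $(\approx_i)$.

Let $w$ be $\eta_\gamma$-aperiodic, and let $y$ be a cycle of $w$. In the context defining $y$, the rule sees powers of $w$ on both sides. By locality, the sequence of pieces of $w^n$ in the default context is $xy^{n-c}x'$ for large $n$, with fixed $x,x',c$.

Put $s=\eta(h(y))$. By Step 3, $as^nb$ is eventually constant for some $a,b\in N^1$. In Rees coordinates, $g\mapsto agb$ is injective on each maximal subgroup of the minimal ideal. Thus $s$ is aperiodic, and $y$ is $\equiv_0$-aperiodic.

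Every word is aperiodic for $\theta$ and $\mathcal N_\Lambda$. By Lemma 2(3), $w$ is $\approx_0$-aperiodic. Since $\mathbf U_1=\mathbf A$, it is also $\approx_1$-aperiodic. By (E1) and (E2),
$$\ker\eta_\gamma,\quad {\approx_1}\cap\ker\eta_\gamma,\quad\dots,\quad{\approx_k}\cap\ker\eta_\gamma$$
is a tower.

The map $w\mapsto\widetilde w$ is graded from this tower to $\mathcal T$. At level $0$ this is Step 3. At level $i\ge1$, the $i$-signature of $w$ determines the class of $\widetilde w$. Lemma 1 completes the proof. ∎

## 7. Proof of Theorem A and Corollary B

**Proposition 6.** *For every admissible shape, $F(X)$ is computable from $M$ and $X$.*

*Proof.* The empty shape was treated in Section 2.

Suppose the shape is $(\mathbf U)$, with $\mathbf U$-pointlikes computable. Since $B_X/E_1=X$, the relevant towers correspond to the congruences with quotient in $\mathbf U$ on the free semigroup over the alphabet $X$. Let $\beta$ be its evaluation morphism into $R_1$. The set of $\alpha$-values above a class $K$ is $\bigcup\beta(K)$. Therefore
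$$F(X)={\downarrow}\{\textstyle\bigcup P:P\ne\emptyset\text{ is }\mathbf U\text{-pointlike for }\beta\}.$$

Next suppose the shape is $(\mathbf A,\Psi)$ or $(\mathbf{LH},\mathbf A,\Psi)$. By induction, we can compute $F$, and hence $\sharp$, for the shorter admissible shape $\Psi$.

*Shape $(\mathbf A,\Psi)$.* Delete the universal level $E_0$ of $B_X$ and renumber. The letter profiles are now the elements of $X$. The towers defining $F(X)$ become exactly the $\eta$-towers of shape $\Psi$ for trivial $\eta$. Theorem 3 gives $F(X)={\downarrow}\mathrm{Sat}(X)$.

*Shape $(\mathbf{LH},\mathbf A,\Psi)$.* Delete the universal level. We obtain towers of shape $(\mathbf A,\Psi)$ whose level-$0$ quotient lies in $\mathbf{LH}$. By Lemma 5, we may restrict that level to the kernels of the morphisms $\eta_\gamma$. Here $\Sigma=X$, the number $d$ is computable, and $\gamma$ ranges over all morphisms into groups of $\mathbf H$. Refining $\gamma$ can only lower the optimum.

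Delete this level too. We obtain the $\eta_\gamma$-towers of shape $\Psi$, with letter types $(\eta_\gamma(x),y)$ for $y\in x\in X$. Apply Section 5 with $Q$ the profile semigroup for $\Psi$ and $D=\{(x,y):y\in x\in X\}$. By Theorem 3, the optimum for a given $\gamma$ is
$${\downarrow}\{{\downarrow}P:P\text{ is a nonempty subset of a fibre of }S_\gamma\}.$$
Since $\mathbf H$ has computable pointlikes, Lemma 4(2) computes this for fine $\gamma$. The result is $F(X)$.

The remaining shape $(\mathbf{LH})$ follows from $(\mathbf{LH},\mathbf A)$, whose computation used only the empty shape. Duplicate the last equivalence on letters and compute the optimum. Then forget the last level, by replacing each element of $R_2$ by its union and taking the downset. This operation is monotone, and every tower of shape $(\mathbf{LH})$ extends by duplicating its last level. So the result is optimal. ∎

*Proof of Theorem A.* Let $\mathcal D$ be the class in the statement. Choose $\alpha:\Sigma^+\to M$ recognizing all $L_j\setminus\{\varepsilon\}$. Grade $\Sigma$ by taking every $E_i$ to be equality.

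By (E1), (E3) and induction on $k$, the $\mathcal D$-congruences are exactly those refined by the last level of an $\eta$-tower, where $\ker\eta$ is a $\mathcal C$-congruence.

We may refine $\eta$ freely, so we may take $\eta=(\gamma,\eta_0)$. Here $\eta_0:\Sigma^+\to N_0$ is the canonical morphism of the finite prevariety. The morphism $\gamma$ ranges over the morphisms onto finite groups all of whose recognized languages belong to the group prevariety. For this family, $\{\varepsilon\}$ and $L$ meet exactly when the group prevariety does not separate them. This is decidable.

Apply Lemma 4(1) with $d=0$ and $Q=N_0\times R$, pairing each letter $a$ with $(\eta_0(a),\mathrm{pr}(a))$. Use the partial operation $\sharp$ of Section 4, which is computable by Proposition 6. Then $S_\gamma$ is the saturated set of Theorem 3 for $\eta$. We can therefore compute its projection $\mathcal X\subseteq R$ for fine $\gamma$.

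Call a nonempty $P\subseteq M$ *unavoidable* if every $\mathcal D$-congruence has a class $K$ with $P\subseteq\alpha(K)$. The sets $\alpha(K)$ at the last level of a tower are its values of $\mathrm{pr}_k$. So by Theorem 3, $P$ is unavoidable exactly when there is a chain
$$P\subseteq x_1\in x_2\in\dots\in x_{k+1}\in\mathcal X.$$
Thus the unavoidable sets are computable.

By taking a finite intersection, some $\mathcal D$-congruence has only unavoidable sets $\alpha(K)$. Also, $\{\varepsilon\}\in\mathcal D$. The covering instance is therefore negative exactly when $\varepsilon$ belongs to every $L_j$, or some unavoidable set meets every $\alpha(L_j\setminus\{\varepsilon\})$. This is decidable, and all steps are uniform. ∎

*Proof of Corollary B.* Take $\mathcal C=\{\emptyset,\Sigma^*\}$ and the sequence $(\mathbf{LG},\mathbf A,\dots,\mathbf{LG},\mathbf A)$ of length $2n$. It is admissible by Ash's theorem [2]. The unavoidable sets above are the $\mathbf K_n$-pointlikes.

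A semigroup $S$ belongs to $\mathbf K_n$ exactly when all nonempty pointlikes of the evaluation morphism $S^+\to S$ are singletons. Every finite semigroup belongs to some $\mathbf K_n$ by the Krohn–Rhodes theorem. Testing $n=0,1,2,\dots$ computes its complexity. ∎

## 8. Proof of Theorem C

Write $w\in\{a,b\}^*$ as $a^{i_0}ba^{i_1}\cdots ba^{i_r}$. Call $i_0,i_r$ its *outer* exponents, and the others *inner*. For $t,q\ge1$ put
$$\sigma_{t,q}(w)=\bigl(\min(i_0,t),\ \min(i_r,t),\ \min(r,2),\ s\bigr),$$
where $s=r\bmod q$ if all inner exponents are at least $t$, and $s=\bot$ otherwise. These data for $u$ and $v$ determine them for $uv$, so their kernel is a congruence.

Let $p_n$ be the $n$th prime. Let $\mathcal C$ be generated by the fibres of the following maps, which we call *generators*:

- $\sigma_{2^j,1}$ for every $j\ge0$;
- $\sigma_{2^j,p_n}$ whenever $n\le j$ and the $n$th Turing machine halts on empty input within $j$ steps.

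**Covering is decidable.** Let $\alpha:\{a,b\}^*\to M$ recognize the input languages, and choose $T=2^J\ge|M|$. The generators with $j\le J$ form a finite computable list. Let $\rho$ be their product. We claim that the instance is negative exactly when some $\rho$-class meets every input language.

If no class does, the $\rho$-classes meeting $L_0$ give a cover.

Otherwise choose $\rho$-equivalent words, one from each input language, and let $J'>J$. The powers of $\alpha(a)$ are periodic from exponent $T$ on, with period at most $T$. Without changing $\alpha$ or $\rho$, we may therefore:

- replace each inner exponent that is at least $T$ by one in $[T,2T)$;
- replace each outer exponent that is at least $T$ by one that is at least $2^{J'}$.

The new words also agree under all generators with $J<j\le J'$. Their truncated outer exponents agree. Either they all have the same $r\le1$, or they all have last component $\bot$. Since $J'$ is arbitrary, no finite $\mathcal C$-cover works. This proves the claim.

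**$SF(\mathcal C)$-separation is undecidable.** Given $n$, put $p=p_n$ and
$$L_0=\bigcup_{r\equiv0\ (\mathrm{mod}\ p)}\bigl(b(aa)^*\bigr)^r,\qquad L_1=\bigcup_{r\equiv1\ (\mathrm{mod}\ p)}\bigl(ba(aa)^*\bigr)^r.$$
Both languages are regular.

If machine $n$ halts, some $\sigma_{t,p}$ is a generator. Take the words whose last component under it is $0$, together with those containing a factor $ba^ib$ with $i<t$ even. This language belongs to $SF(\mathcal C)$, contains $L_0$, and avoids $L_1$.

Suppose machine $n$ does not halt. By (E1) and (E3), any separator would be saturated on nonempty words by an $\mathbf A$-extension $\approx$ of the kernel of finitely many generators. The product $q$ of their moduli is coprime to $p$.

The letter $a$ is aperiodic for these generators, so $a^e\approx a^{e+1}$ for some even $e$, by (E2). The word $(ba^e)^q$ is also aperiodic for them. Hence, for all large $i,i'$,
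$$(ba^e)^{qi}\approx(ba^e)^{qi'}\approx(ba^{e+1})^{qi'}.$$
Choose $qi\equiv0$ and $qi'\equiv1$ modulo $p$. The first word lies in $L_0$ and the last in $L_1$, so there is no separator.

Thus $L_0$ is $SF(\mathcal C)$-separable from $L_1$ exactly when machine $n$ halts. ∎
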